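# A short proof of the positive mass theorem in three dimensional CR geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Malchiodi and Yang proved that the blow-up of a compact CR three-manifold with positive CR Yamabe constant and non-negative CR Paneitz operator has non-negative p-mass, and that the mass vanishes only for the standard sphere. We prove this theorem without solving Kohn's equation. The mass appears as the conformal variation of a Bochner integrand, and its sign follows from a density argument in $L^2$. The zero mass case is settled by Stokes' theorem on a complex filling.

## 1. Introduction and statement of the results

The mass of an asymptotically flat Riemannian manifold is a flux at infinity, which originates in general relativity. Its positivity was established by Schoen and Yau [SY] with minimal surfaces and by Witten [W] with harmonic spinors, and Schoen [S] used it to complete the solution of the Yamabe problem. The counterpart for three dimensional CR manifolds is due to Cheng, Malchiodi and Yang [CMY]. Our aim is to give a short proof of their theorem.

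Let $(M,J)$ be a compact, connected, strictly pseudoconvex CR three-manifold without boundary. A contact form $\theta$ determines a volume form $dV=\theta\wedge d\theta$, a Tanaka-Webster curvature $R$ and a conformal sublaplacian $L_b=-4\Delta_b+R$. We assume that
$$\mathcal Y(J):=\inf_{v>0}\frac{\int_M vL_bv\,dV}{\left(\int_M v^4\,dV\right)^{1/2}}>0 .$$
Fix $p\in M$ and a contact form $\hat\theta$ admitting CR normal coordinates at $p$. Let $G>0$ be the Green's function of $\hat\theta$, so that $\hat L_bG=16\delta_p$. The *blow-up* of $M$ at $p$ is
$$N=M\setminus\{p\},\qquad \theta=(2\pi G)^2\hat\theta . \tag{1.1}$$
The constant $2\pi$ only normalizes the end of $N$. The form $\theta$ has zero Tanaka-Webster curvature, and its *p-mass* is
$$m=m(J,\theta)=\lim_{\Lambda\to\infty}\,i\oint_{S_\Lambda}\omega_1^1\wedge\theta . \tag{1.2}$$
Here $\omega^1_1$ is the connection form. The coframe and the spheres $S_\Lambda$ are recalled in Subsection 2.1.

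**Theorem 1.1** ([CMY]). *Suppose that $\mathcal Y(J)>0$ and that the CR Paneitz operator $P$ of $M$ is non-negative. Then:*

**(a)** $m\ge0$;

**(b)** *if $m=0$, then $(N,J,\theta)$ is isomorphic to the Heisenberg group as a pseudohermitian manifold, and $M$ is CR equivalent to the standard sphere $S^3$.*

In case (b) the equivalence takes a positive multiple of $\hat\theta$ to the standard contact form. The multiple is needed because $\hat\theta$ is arbitrary away from $p$.

The proof in [CMY], surveyed recently in [C], follows Witten's scheme. The spinor is $\bar\partial_b\beta$, where $\beta$ solves Kohn's equation $\Box_b\beta=0$ and is asymptotic to the coordinate $\bar z$ at infinity. One first finds the next term of $\beta$ by convolution on the Heisenberg group, and evaluates the boundary integrals it produces. One then needs an exact solution with controlled decay, and a CR function with a pole at $p$. These come from the embeddability of $M$ and from the weighted theory of Hsiao and Yung [HY1], who later gave a somewhat simpler $L^p$ treatment based on a pseudodifferential calculus [HY2].

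We keep the scheme of [CMY], their choice of asymptotics, and the Bochner formula of Chanillo, Chiu and Yang [CCY]. The analysis just described is replaced by three observations.

1. The Bochner integrand changes by an explicit divergence under a change of contact form. As a result, *every* compactly supported perturbation $\beta$ of the model function satisfies
$$\frac43\,m=\int_N|\beta_{\bar1\bar1}|^2dV-2\int_N|\beta_{\bar11}|^2dV+\frac14\int_N\bar\beta P\beta\,dV. \tag{1.3}$$
A formula of this shape is reached in [CMY, §3.4] for their corrected function. No correction term is needed here.

2. The pole of $\beta$ at $p$ can be removed by an explicit multiplier, which is conjugate CR up to a small error. This shows that the last term of (1.3) is non-negative.

3. The same multiplier and the completeness of $N$ show that the middle term can be made arbitrarily small. Thus Kohn's equation never has to be solved.

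Part (a) uses neither embeddability nor any closed range property. For part (b) we do use the embedding theorem of [CCY], as the original proof does, and we fill $M$ by a complex surface. The vanishing of the torsion then follows from an estimate proved in the appendix. That estimate is a quantitative form of an argument of Takeuchi [T], whose theorem was used in a similar way by Case and Yang [CY] for an eigenvalue problem.

Section 2 proves (1.3), and Section 3 proves the theorem.

### 1.1 Notation and preliminaries

We follow the conventions of [CMY] and [L1, L2]. Admissible coframes are unitary, with dual frame $T,Z_1,Z_{\bar1}$, and
$$d\theta=i\theta^1\wedge\theta^{\bar1},\qquad d\theta^1=\theta^1\wedge\omega^1_1+A_{\bar1\bar1}\,\theta\wedge\theta^{\bar1}.$$
Subscripts $1,\bar1,0$ denote covariant derivatives, and $\Delta_b\varphi=\varphi_{1\bar1}+\varphi_{\bar11}$. A $(0,1)$-form is identified with its component $\sigma$. Thus $\bar\partial_b\varphi=\varphi_{\bar1}$, $\bar\partial_b^*\sigma=-\sigma_1$ and $\Box_b\varphi=-2\varphi_{\bar11}$. The commutation rules are
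$$\varphi_{1\bar1}-\varphi_{\bar11}=i\varphi_0,\qquad \varphi_{0\bar1}-\varphi_{\bar10}=A_{\bar1\bar1}\varphi_1,\qquad \sigma_{1\bar1}-\sigma_{\bar11}=i\sigma_0-R\sigma. \tag{1.4}$$
We integrate by parts using $d(i\sigma\,\theta^{\bar1}\wedge\theta)=\sigma_1\,dV$ and its conjugate.

If $\theta'=e^{2f}\theta$ and $Z_1'=e^{-f}Z_1$, then
$$\begin{aligned}
(\omega^1_1)'&\equiv\omega^1_1+3(f_1\theta^1-f_{\bar1}\theta^{\bar1})\pmod\theta,\\
R'&=e^{-2f}\left(R-4\Delta_bf-8|f_1|^2\right),\\
T'&=e^{-2f}\left(T+2if_1Z_{\bar1}-2if_{\bar1}Z_1\right).
\end{aligned}\tag{1.5}$$

Set $P_1\varphi=\varphi_{\bar111}+iA_{11}\varphi_{\bar1}$ and $P_{\bar1}\varphi=\varphi_{1\bar1\bar1}-iA_{\bar1\bar1}\varphi_1$. The CR Paneitz operator is
$$P\varphi=4(P_1\varphi)_{\bar1}=4(P_{\bar1}\varphi)_1 .$$
It is real and symmetric [GL], and $P\varphi\,dV$ does not depend on the contact form [H]. We write
$$\mathcal P(\varphi)=\frac14\int\bar\varphi\,P\varphi\,dV .$$
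For real $u,v\in C^\infty(M)$ we have $\mathcal P(u+iv)=\mathcal P(u)+\mathcal P(v)$. So the hypothesis on $P$ says that $\mathcal P\ge0$ on $C^\infty(M,\mathbb C)$.

Besides basic facts on the sublaplacian and on spherical CR structures, we quote two results. The second is needed only for (b).

**Theorem 1.2** (Chernoff [Ch]). *Let $D$ be a formally self-adjoint first order differential operator on a Hermitian bundle over a complete Riemannian manifold. If the symbol of $D$ is bounded on unit covectors, then all powers of $D$ are essentially self-adjoint on $C_c^\infty$. Ellipticity is not required.*

**Theorem 1.3.** *If $\mathcal Y(J)>0$ and $P\ge0$, then $M$ is CR embeddable in some $\mathbb C^n$* [CCY, Theorem 1.4]. *An embeddable $M$ is the boundary of a relatively compact strictly pseudoconvex domain in a complex surface* ([HL, Theorem 10.4] and resolution of singularities; see also [Le, Theorem 8.1]).

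## 2. The blow-up and an integral formula for the p-mass

### 2.1 Normal coordinates and inversion

On the Heisenberg group $\mathbb H^1=\mathbb C\times\mathbb R$ we use
$$\theta_0=dt+iz\,d\bar z-i\bar z\,dz,\qquad \mathring Z_1=\tfrac1{\sqrt2}(\partial_z+i\bar z\partial_t),\qquad w=|z|^2-it,\qquad \rho=|w|^{1/2}.$$
The functions $z$ and $w$ are CR. We write $F=O(\rho^k)$ if, for every $j$, the derivatives of $F$ of order $j$ along $\mathring Z_1,\mathring Z_{\bar1}$ are bounded by $C_j\rho^{k-j}$ near the origin.

In the definition of the blow-up, $\hat\theta$ and the coordinates $(z,t)$ at $p$ are chosen, following Jerison and Lee [JL2], so that
$$\begin{aligned}\hat\theta&=(1+O(\rho^4))\,\theta_0+O(\rho^5)\,dz+O(\rho^5)\,d\bar z,\\ \hat\theta^1&=(1+O(\rho^4))\sqrt2\,dz+O(\rho^4)\,d\bar z+O(\rho^3)\,\theta_0 .\end{aligned}\tag{2.1}$$
Pull back $(s^{-2}\hat\theta,s^{-1}\hat\theta^1)$ by the dilation $(z,t)\mapsto(sz,s^2t)$. On a fixed annulus the result differs from $(\theta_0,\sqrt2\,dz)$ by at most $C_js^4$ in each $C^j$ norm. Consequently:

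> $(\ast)$ A quantity computed from the coframe differs from its Heisenberg value by a term which is smaller, by a factor $O(\rho^4)$, than its homogeneity indicates.

For example, if $F=O(\rho^k)$, then $\hat L_bF$ and $\hat PF$ differ from their Heisenberg values by $O(\rho^{k+2})$ and $O(\rho^{k})$ respectively.

Take a cut-off $0\le\chi\le1$, supported in the chart and equal to $1$ near $p$. Replace $z$ by $\chi z$ and $w$ by $\chi w+1-\chi$. Then $z$ and $w$ are smooth on $M$, $\operatorname{Re}w\ge0$, and $w$ vanishes only at $p$. We keep the notation $\rho=|w|^{1/2}$.

The inverted coordinates near $p$ are $z_*=z/(iw)$ and $t_*=-t/|w|^2$. Their Heisenberg norm is $\rho_*=1/\rho$. Put
$$\theta_*=|w|^{-2}\hat\theta\ \text{ on }N,\qquad \theta_*^1\equiv\frac{i\bar w}{w^2}\,\hat\theta^1\pmod{\hat\theta}\ \text{ near }p .$$
In the Heisenberg case, $(\theta_*,\theta_*^1)$ is exactly the standard coframe in the coordinates $(z_*,t_*)$. Since the factors above are homogeneous, $(\ast)$ applies to $(\theta_*,\theta^1_*)$ as well.

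The blow-up (1.1) is
$$\theta=e^{2f}\theta_*,\qquad e^f=2\pi G|w| .$$
The mass (1.2) is computed, as in [CMY, §2.2], in the coframe $\theta^1\equiv e^f\theta_*^1\pmod\theta$. The spheres $S_\Lambda=\{\rho_*=\Lambda\}$ are oriented as the boundaries of the compact sets $\{\rho_*\le\Lambda\}$.

Our model function is
$$b=\sqrt2\,\bar z_*=\sqrt2\,i\,\bar z/\bar w\in C^\infty(N).$$
In the Heisenberg case $b_{\bar1}=1$ and $\bar w_1=0$. Hence $(\ast)$ gives the following estimates *with respect to $\theta_*$*:
$$\begin{gathered}
\omega^1_1(Z_1)=O(\rho^5),\qquad R=O(\rho^6),\qquad \bar w_1=O(\rho^7),\\
b=O(\rho^{-1}),\qquad b_{\bar1}=1+O(\rho^4),\qquad b_{\bar11},\,b_{\bar1\bar1}=O(\rho^5),\\
P_{\bar1}b=O(\rho^6),\qquad Pb=O(\rho^7).
\end{gathered}\tag{2.2}$$
By scaling, the set $\{\rho_*\le\Lambda\}$ has $\theta_*$-volume at most $C\Lambda^4$, and $\rho^a$ is integrable for $a>4$. Likewise $\oint_{S_\Lambda}|\theta_*^1\wedge\theta_*|\le C\Lambda^3$.

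### 2.2 The p-mass as a flux

**Lemma 2.1.** *With derivatives taken with respect to $\theta_*$, we have $|f|\le C\rho^2$ and $|f_1|\le C\rho^3$. Moreover*
$$m=-3\lim_{\Lambda\to\infty}\oint_{S_\Lambda}\nu,\qquad\text{where}\quad \nu=i\,(f_{\bar1}\theta_*^{\bar1}-f_1\theta_*^1)\wedge\theta_* .$$

*Proof.* On $\mathbb H^1$ one has $\Delta_b\rho^{-2}=-8\pi\delta_0$ [FS]. That is, $\rho^{-2}$ is harmonic away from the origin and has flux $-8\pi$ through each sphere. By $(\ast)$, the function $\hat L_b\rho^{-2}$ is bounded on $N$, and the flux of $\rho^{-2}$ through small spheres around $p$ tends to $-8\pi$. Hence $g=2\pi G-\rho^{-2}$ satisfies $\hat L_bg\in L^\infty(M)$ in the sense of distributions. By subelliptic regularity ([FS], [JL1, §5]), $g$ and its horizontal gradient are continuous on $M$.

Now $e^f=1+\rho^2g$, and the unit vectors for $\theta_*$ are $\rho^2$ times those for $\hat\theta$. This gives the two bounds, and more precisely
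$$f_1=g(p)\,(\rho_*^{-2})_1+o(\rho^3).$$
Therefore $\oint_{S_\Lambda}|\nu|$ is bounded and $\oint_{S_\Lambda}\nu\to-8\pi g(p)$. By (1.5),
$$i\omega^1_1\wedge\theta=e^{2f}\left(i(\omega_*)^1_1\wedge\theta_*-3\nu\right).$$
By (2.2), the integral of the first term over $S_\Lambda$ is at most $C\Lambda^{-2}$ in absolute value. Since $f\to0$ at infinity, the lemma follows. ∎

If $A=g(p)/2\pi$ denotes the constant term of $G$, the proof also gives the relation $m=48\pi^2A$ of [CMY].

### 2.3 The integral formula

For any contact form $\theta$ and any function $\varphi$, define
$$e_\theta(\varphi)=2|\varphi_{\bar11}|^2-|\varphi_{\bar1\bar1}|^2-R|\varphi_{\bar1}|^2 .$$
The first identity below is a form of the Bochner formula of [CCY].

**Lemma 2.2.** *Let $\sigma=\varphi_{\bar1}$. Then*
$$\tfrac14\bar\varphi P\varphi=e_\theta(\varphi)+(\bar\varphi P_{\bar1}\varphi+\bar\sigma\sigma_{\bar1})_1-2(\bar\sigma\sigma_1)_{\bar1}. \tag{2.3}$$
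*For any real function $f$ and $\theta'=e^{2f}\theta$,*
$$e_{\theta'}(\varphi)\,dV'=e_\theta(\varphi)\,dV+4\,d\left(|\sigma|^2\,i\,(f_{\bar1}\theta^{\bar1}-f_1\theta^1)\wedge\theta\right). \tag{2.4}$$

*Proof.* By (1.4),
$$P_{\bar1}\varphi=\sigma_{1\bar1}+i\sigma_0=2\sigma_{1\bar1}-\sigma_{\bar11}+R\sigma .$$
Insert this in $\frac14\bar\varphi P\varphi=(\bar\varphi P_{\bar1}\varphi)_1-\bar\sigma P_{\bar1}\varphi$. The Leibniz rule then gives (2.3).

By (1.5), the derivatives $\varphi_{\bar1}$, $\varphi_{\bar11}$, $\varphi_{\bar1\bar1}$ with respect to $\theta'$ are
$$e^{-f}\sigma,\qquad e^{-2f}(\sigma_1+2f_1\sigma),\qquad e^{-2f}(\sigma_{\bar1}-4f_{\bar1}\sigma). \tag{2.5}$$
Hence
$$e^{4f}e_{\theta'}(\varphi)=2|\sigma_1+2f_1\sigma|^2-|\sigma_{\bar1}-4f_{\bar1}\sigma|^2-(R-4\Delta_bf-8|f_1|^2)|\sigma|^2 .$$
The coefficient of $|f_1|^2|\sigma|^2$ is $8-16+8=0$. What remains is
$$e_\theta(\varphi)+8\operatorname{Re}\left(f_{\bar1}(|\sigma|^2)_1\right)+4|\sigma|^2\Delta_bf=e_\theta(\varphi)+4(|\sigma|^2f_{\bar1})_1+4(|\sigma|^2f_1)_{\bar1}.$$
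Since $dV'=e^{4f}dV$, this is (2.4). ∎

From now on, derivatives and norms on $N$ refer to the blow-up $\theta$ unless we say otherwise, and $\|\cdot\|$ is the $L^2$ norm. We work in the affine space
$$\mathcal B=b+C_c^\infty(N,\mathbb C).$$

**Proposition 2.3.** *For every $\beta\in\mathcal B$ the three integrals in (1.3) converge absolutely, and*
$$\frac43\,m=\|\beta_{\bar1\bar1}\|^2-2\|\beta_{\bar11}\|^2+\mathcal P(\beta).$$

*Proof.* Near infinity $\beta=b$. Integrate (2.3) for $\theta_*$ over $\{\rho_*\le\Lambda\}$. By (2.2), both $\bar\beta P\beta$ and $e_{\theta_*}(\beta)$ are $O(\rho^6)$, so they are integrable. The terms under the divergences are $O(\rho^5)$, so their boundary integrals tend to zero. Thus
$$\mathcal P(\beta)=\int_Ne_{\theta_*}(\beta)\,dV_* .$$

By (2.2), (2.5) and Lemma 2.1, the derivatives $\beta_{\bar11}$ and $\beta_{\bar1\bar1}$ with respect to $\theta$ are bounded by $C\rho^3$. They therefore belong to $L^2$. Now integrate (2.4) for the change from $\theta_*$ to $\theta$. Since $|\beta_{\bar1}|\to1$ at infinity, Lemma 2.1 gives
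$$\int_Ne_\theta(\beta)\,dV=\mathcal P(\beta)+4\lim_{\Lambda\to\infty}\oint_{S_\Lambda}\nu=\mathcal P(\beta)-\frac43\,m .$$
As $\theta$ has $R=0$, the left-hand side equals $2\|\beta_{\bar11}\|^2-\|\beta_{\bar1\bar1}\|^2$. ∎

## 3. Proof of Theorem 1.1

Part (a) rests on two propositions. Both are proved with the multipliers
$$k^\varepsilon=\frac{\bar w}{\bar w+\varepsilon},\qquad\varepsilon>0 .$$
Since $\operatorname{Re}w\ge0$, we have
$$|\bar w+\varepsilon|\ge\max(\rho^2,\varepsilon). \tag{3.1}$$
In particular $|k^\varepsilon|\le\min(1,\rho^2/\varepsilon)$. Also $k^\varepsilon\to1$ smoothly on compact subsets of $N$ as $\varepsilon\to0$.

### 3.1 The sign of the Paneitz term

**Proposition 3.1.** *Let $\beta=b+\varphi\in\mathcal B$ and $\beta^\varepsilon=k^\varepsilon b+\varphi$. Then $\beta^\varepsilon\in C^\infty(M)$, and $\mathcal P(\beta^\varepsilon)\to\mathcal P(\beta)$ as $\varepsilon\to0$. In particular $\mathcal P(\beta)\ge0$.*

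*Proof.* The function $k^\varepsilon b=\sqrt2\,i\bar z/(\bar w+\varepsilon)$ is smooth on $M$. By (3.1) it is $O(\rho^{-1})$ uniformly in $\varepsilon$. Near $p$ it is annihilated by $\mathring Z_1$, hence also by the Heisenberg Paneitz operator $4\mathring Z_1\mathring Z_{\bar1}\mathring Z_{\bar1}\mathring Z_1$. By $(\ast)$ we get $\hat P\beta^\varepsilon=O(\rho^{-1})$ uniformly in $\varepsilon$. Thus
$$|\overline{\beta^\varepsilon}\,\hat P\beta^\varepsilon|\le C\rho^{-2}.$$
The right-hand side is integrable on $(M,\hat\theta)$, so dominated convergence applies. ∎

### 3.2 Approximate solutions of Kohn's equation

**Proposition 3.2.** $\displaystyle\inf_{\beta\in\mathcal B}\|\beta_{\bar11}\|=0$.

*Proof.* Consider the closures in $L^2(N)$
$$X=\overline{\{\tau_1:\ \tau\text{ a smooth compactly supported }(0,1)\text{-form}\}},\qquad Y=\overline{\{\varphi_{\bar11}:\ \varphi\in C_c^\infty(N)\}} .$$
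We must show that $b_{\bar11}\in Y$. We prove that $b_{\bar11}\in X$ and that $X\subset Y$.

We first note that the Webster metric $\theta^2+2\theta^1\theta^{\bar1}$ of $N$ is complete. Indeed, $\rho_*$ is a proper function on $N$, and its differential is bounded by $(\ast)$, (1.5) and Lemma 2.1.

*Step 1: $b_{\bar11}\in X$.* Let $\sigma=b_{\bar1}$. This form is bounded, and $\sigma_1\in L^2$. Take $0\le\eta\le1$ with $\eta=1$ on $\{\rho_*\le\Lambda\}$, $\eta=0$ on $\{\rho_*\ge2\Lambda\}$ and $|\eta_1|\le C/\Lambda$. Then $X$ contains
$$(\eta k^\varepsilon\sigma)_1=\eta\,k^\varepsilon\sigma_1+\eta\,(k^\varepsilon)_1\sigma+\eta_1k^\varepsilon\sigma .$$
The last term is bounded by $C\varepsilon^{-1}\Lambda^{-3}$, and is supported in a set of volume at most $C\Lambda^4$. So it tends to zero in $L^2$ as $\Lambda\to\infty$.

For the middle term, (2.2) and (3.1) give
$$|(k^\varepsilon)_1|=\frac{\varepsilon|\bar w_1|}{|\bar w+\varepsilon|^2}\le\frac{|\bar w_1|}{\rho^2}\le C\rho^5\in L^2 .$$
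Moreover $(k^\varepsilon)_1\to0$ pointwise as $\varepsilon\to0$. Let first $\Lambda\to\infty$ and then $\varepsilon\to0$. Dominated convergence shows that $\sigma_1\in X$.

*Step 2: $X\subset Y$.* The operator $D(\varphi,\tau)=(\bar\partial_b^*\tau,\bar\partial_b\varphi)$ is formally self-adjoint and has bounded symbol. By Theorem 1.2, $D^2$ is essentially self-adjoint. Since $D^2$ is diagonal, the operator $\varphi\mapsto\varphi_{\bar11}$ is essentially self-adjoint on $C_c^\infty(N)$.

Let $h\perp Y$. Then $h$ lies in the kernel of the adjoint of this operator, which coincides with its closure. So there are $h^j\in C_c^\infty(N)$ with $h^j\to h$ and $h^j_{\bar11}\to0$ in $L^2$. It follows that
$$\|h^j_{\bar1}\|^2=-\langle h^j_{\bar11},h^j\rangle\to0 .$$
Hence $\langle\tau_1,h\rangle=-\lim_j\langle\tau,h^j_{\bar1}\rangle=0$ for every smooth compactly supported $\tau$. Thus $h\perp X$. ∎

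### 3.3 Conclusion of the proof

By Proposition 3.2 we can choose $\beta^j\in\mathcal B$ with $\|\beta^j_{\bar11}\|\to0$. Propositions 2.3 and 3.1 give
$$\frac43\,m=\lim_{j\to\infty}\left(\|\beta^j_{\bar1\bar1}\|^2+\mathcal P(\beta^j)\right)\ge0 .$$
This proves (a).

Suppose now that $m=0$, and let $\sigma^j=\beta^j_{\bar1}$. Then
$$\|\sigma^j_1\|\to0,\qquad\|\sigma^j_{\bar1}\|\to0,\qquad\mathcal P(\beta^j)\to0 . \tag{3.2}$$

*Step 1: $N$ carries a nonzero parallel $(0,1)$-form.* Since $R=0$, the conformal invariance of the quotient defining $\mathcal Y(J)$ gives
$$\mathcal Y(J)\,\|v\|_{L^4}^2\le8\|v_1\|^2$$
for real, compactly supported Lipschitz functions $v$ on $N$. Taking $v=|\tau|$, we obtain
$$\mathcal Y(J)\,\|\tau\|_{L^4}^2\le4\left(\|\tau_1\|^2+\|\tau_{\bar1}\|^2\right)$$
for smooth compactly supported $(0,1)$-forms $\tau$.

The differences $\sigma^j-\sigma^l$ have compact support. By (3.2), the sequence $\sigma^j-b_{\bar1}$ therefore converges in $L^4$. Call its limit $\sigma-b_{\bar1}$. Then $\sigma_1=\sigma_{\bar1}=0$ in the sense of distributions, and (1.4) gives $\sigma_0=0$. So $\sigma$ is parallel, hence smooth and of constant length. It is not zero, because $b_{\bar1}\notin L^4$.

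*Step 2: the torsion vanishes.* Let $\psi$ be a smooth compactly supported $(0,1)$-form on $N$. Choose a smooth contact form on $M$ which equals $\theta$ near the support of $\psi$. Apply Lemma 4.1 of the appendix to this contact form and to the functions $(\beta^j)^\varepsilon$ of Proposition 3.1. Letting $\varepsilon\to0$, we find
$$\left|\int_N\psi\,P_1\beta^j\,dV\right|\le C_\psi\,\mathcal P(\beta^j)^{1/2}.$$
By (3.2), $P_1\beta^j\to0$ in the sense of distributions. On the other hand
$$P_1\beta^j=\sigma^j_{11}+iA_{11}\sigma^j\longrightarrow iA_{11}\sigma .$$
Since $\sigma$ vanishes nowhere, $A_{11}\equiv0$.

*Step 3: $N$ is the Heisenberg group.* By Step 1 there is a global unitary coframe with $\omega^1_1=0$. By Step 2 it satisfies
$$d\theta^1=0,\qquad d\theta=i\theta^1\wedge\theta^{\bar1}.$$
These are the structure equations of $\mathbb H^1$. The real vector fields dual to this coframe span a Heisenberg Lie algebra. They have constant length in a complete metric, so they integrate to a locally free, transitive action of $\mathbb H^1$. An orbit map $\Phi:\mathbb H^1\to N$ is then a covering and a local pseudohermitian isomorphism.

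For large $\Lambda$, the set $E=\{\rho_*\ge\Lambda\}\cong S^2\times[0,\infty)$ is simply connected. So $\Phi^{-1}(E)$ is a disjoint union of copies of $E$, one for each sheet. Each copy is a closed, noncompact subset of $\mathbb H^1\cong\mathbb R^3$ with compact boundary, and hence contains the complement of a ball. Two such sets always meet. Therefore $\Phi$ has one sheet and is an isomorphism.

*Step 4: $M$ is the sphere.* The Cartan tensor of $M$ vanishes on $N$, and by continuity also at $p$. So $M$ is locally CR equivalent to $S^3$. Moreover $\pi_1(M)=\pi_1(N)$ is trivial. The developing map [BS] is thus a local CR diffeomorphism $M\to S^3$. It is a covering because $M$ is compact, and hence a CR equivalence. This proves (b). ∎

**Remark 3.3.** In the December 2013 arXiv version of [CMY], the vanishing of the torsion is deduced by pulling $J$ back along the Reeb flow and finding a term $-2|A_{11}|^2$ in the variation of $R$. We could not follow that step, since the Reeb flow preserves $\theta$ and so keeps $R$ equal to zero. Step 2 above is independent of it.

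## 4. Appendix: an estimate from the filling

The idea of the next proof is Takeuchi's [T]. He uses an asymptotically complex hyperbolic Kähler metric on the filling. For our purpose any Hermitian metric which is smooth up to the boundary will do.

**Lemma 4.1.** *Let $M$ bound a domain $\Omega$ as in Theorem 1.3, and let $\theta$ be any smooth contact form on $M$. For each smooth $(0,1)$-form $\psi$ there is a constant $C_\psi$ such that*
$$\left|\int_M\psi\,P_1\varphi\,dV\right|\le C_\psi\,\mathcal P(\varphi)^{1/2}\qquad\text{for all }\varphi\in C^\infty(M,\mathbb C).$$

*Proof.* It suffices to treat a real function $\varphi=u$. Put $\mu=u_{\bar1}\theta^{\bar1}+iu_{\bar11}\theta$. By (1.4), $du=\mu+\bar\mu$. So the real form $\alpha=\frac i2(\mu-\bar\mu)$ satisfies $d\alpha=i\,d\mu$.

By the structure equations, $d\mu$ has no $\theta^1\wedge\theta^{\bar1}$ component, and its $\theta\wedge\theta^1$ component is $A_{11}u_{\bar1}-iu_{\bar111}=-iP_1u$. As $d\alpha$ is real,
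$$d\alpha=P_1u\;\theta\wedge\theta^1+\overline{P_1u}\;\theta\wedge\theta^{\bar1}. \tag{4.1}$$
In particular
$$\theta\wedge d\alpha=0,\qquad\int_M\alpha\wedge d\alpha=\operatorname{Re}\int_Mu_{\bar1}P_1u\,dV=-\mathcal P(u).$$

Fix a Hermitian metric on $\bar\Omega$, and let $d^c=\frac i2(\bar\partial-\partial)$. The operator $U\mapsto\operatorname{tr}dd^cU$ is elliptic and has no term of order zero. So the Dirichlet problem
$$\operatorname{tr}dd^cU=0\ \text{ in }\Omega,\qquad U=u\ \text{ on }M$$
has a real solution $U\in C^\infty(\bar\Omega)$. The form $\kappa=dd^cU$ is a trace-free real $(1,1)$-form on a surface. Hence $\kappa\wedge\kappa=-|\kappa|^2\,d\mathrm{vol}$.

The forms $d^cU$ and $\alpha$ agree on the contact planes. Thus $d^cU|_M=\alpha+\lambda\theta$ for a real function $\lambda$. The boundary orientation of $M$ is that of $\theta\wedge d\theta$, and Stokes' theorem gives
$$-\|\kappa\|^2_{L^2(\Omega)}=\int_M(\alpha+\lambda\theta)\wedge d(\alpha+\lambda\theta)=-\mathcal P(u)+\|\lambda\|^2_{L^2(M)} .$$
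The two mixed terms vanish because $\int_M\alpha\wedge d(\lambda\theta)=\int_M\lambda\theta\wedge d\alpha=0$. We conclude that
$$\mathcal P(u)=\|\kappa\|^2_{L^2(\Omega)}+\|\lambda\|^2_{L^2(M)} . \tag{4.2}$$

Finally, extend $\psi\,\theta^{\bar1}$ to a smooth one-form $\Psi$ on $\bar\Omega$. Using (4.1), the relation $d\alpha=\kappa|_M-d(\lambda\theta)$ and Stokes' theorem, we get
$$-i\int_M\psi\,P_1u\,dV=\int_M\Psi\wedge d\alpha=\int_\Omega d\Psi\wedge\kappa-\int_M\lambda\theta\wedge d\Psi .$$
The lemma follows from (4.2) and the Cauchy-Schwarz inequality. ∎
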